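# An optimal syntax for opetopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Ho Thanh and Mimram described opetopes by two sequent calculi, and proved that derivable sequents are in bijection with opetopes. Their derivations are not unique, and their sequents can be quadratically or exponentially larger than the opetopes they denote.

We present a calculus in which every opetope has a single derivation, of linear size, and in which derivability is decided in linear time. Its sequents have a binary notation, computed and inverted in linear time, whose worst-case length exceeds the information-theoretic minimum by $o(1)$ bits per face. This holds in every fixed dimension and for all dimensions together. To prove it, we determine the number of opetopes with a given number of faces, up to a subexponential factor.

## 1. Introduction

### 1.1. Opetopes

Opetopes are the shapes of operations with many inputs and one output in higher dimensions [Baez and Dolan, 1998]. There is one point and one arrow. A 2-opetope is a string of arrows, a 3-opetope is a planar tree, and in general an $n$-opetope is a tree of $(n-1)$-opetopes glued along matching faces. The matching conditions involve all lower dimensions, which makes opetopes hard to write down.

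The main result of [Curien et al., 2019, Theorems 3.2.22 and 4.2.4] is that opetopes are in bijection with the derivable sequents of a named calculus $\mathrm{Opt}^!$ (those typing a variable, up to renaming), and with those of an unnamed calculus $\mathrm{Opt}^?$. The motivation is to handle opetopes by computer. It is then natural to ask how short such a syntax can be, and how fast it can be read. This paper answers both questions.

We leave aside the point and the arrow, so that all opetopes have dimension $n\ge2$. The number of faces of an opetope, itself included, is odd. We write it $2N+3$ and call $N$ the *size*. Let $\mathbb O_n(N)$ be the set of $n$-opetopes of size $N$, and let $\mathbb O_\infty(N)$ be the union of these sets over all $n\geq 2$. It is finite.

### 1.2. Generating and counting opetopes

Following [Kock et al., 2010], an opetope is a sequence of trees, each obtained by drawing nested circles on the previous one. We read a circle as the scope of a binder. Walking away from the root, one enters circles one at a time, but may leave several at once. It is therefore enough to record, at each node and at each new circle, how many circles are still open. The only constraint on these numbers is an inequality between neighbours.

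Logarithms are natural unless a base is shown, and $\log^{(i)}$ is the $i$-fold iterated logarithm. Time is measured on a word RAM with words of logarithmic length and the usual arithmetic operations.

**Theorem 1.1.** *The calculus $\mathrm{Opt}^\lambda$ of Figure 3.1 has the following properties.*

1. *Its derivable sequents of dimension $n$ are in bijection with $n$-opetopes. An opetope of size $N$ has exactly one derivation, with at most $3N+2$ rule instances. Derivability is decidable in linear time.*
2. *Its derivable sequents have an injective binary notation, computed and inverted in time $O(N)$. For each $n\in\{2,3,\dots,\infty\}$, every member of $\mathbb O_n(N)$ is written with at most $\log_2|\mathbb O_n(N)|+o(N)$ bits.*

*Moreover, as $N\to\infty$, with $\varphi=(1+\sqrt5)/2$,*

$$
|\mathbb O_n(N)|^{1/N}\sim
\begin{cases}
3+2\sqrt2 & n=3,\\[4pt]
\dfrac{\sqrt5}{2e\log\varphi}\cdot\dfrac{N}{\log N} & n=4,\\[10pt]
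\dfrac{N^2}{4e^2(\log N)^2\,\log^{(n-4)}N} & 5\le n<\infty,\\[10pt]
\dfrac{\kappa\,N^2}{4e^2(\log N)^2} & n=\infty.
\end{cases}
$$

*The constant $\kappa$ is given by formula (2.3), and $3\sqrt3\,e/64\le\kappa\le e/2$.*

Any injective binary notation uses at least $\log_2|\mathbb O_n(N)|-1$ bits on some member of $\mathbb O_n(N)$. So for no $\varepsilon>0$ can a syntax improve the bound in (2) by $\varepsilon N$ bits, however slow it is to read. Counting the trees alone would give exponential growth. The rate $N^{2N-o(N)}$, reached from dimension 5 on, comes from the ways of placing empty circles.

### 1.3. Plan

Section 2 recalls zoom complexes and introduces the constants. Section 3 presents the calculus, proves part (1), and compares it with $\mathrm{Opt}^!$ and $\mathrm{Opt}^?$. Section 4 bounds the number of opetopes from below. Section 5 constructs the binary notation, whose length gives the matching upper bounds. A technical lemma on $\kappa$ is proved in Appendix A.

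### 1.4. Related works

The calculi of [Curien et al., 2019] were published in [Curien et al., 2022]. An earlier string notation appears in [Hermida et al., 2002]. Opetopes have also been described by chain complexes [Steiner, 2012] and by elementary axioms on incidences [Uemura, 2025]. These two descriptions list the sources of every face, which can take quadratic space (Example 3.6).

Our calculus is closest to the zoom complexes of [Kock et al., 2010], which already give a compact machine representation. Part (1) is a syntactic normal form for them, and relies on their equivalence with polynomial opetopes. We know of no earlier asymptotic enumeration of opetopes beyond dimension 3, and of no earlier optimality result for a notation.

Our indices are de Bruijn levels [de Bruijn, 1972], with scopes that may end early as in [Hendriks and van Oostrom, 2003]. The use of about $N/\log N$ initial binders in lower bounds comes from the enumeration of $\lambda$-terms [David et al., 2013; Bodini et al., 2013]. The differential equation in dimension 4 is of the kind used for increasing trees [Bergeron et al., 1992]. The coding tools of Section 5.1 are standard.

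## 2. Preliminaries

### 2.1. Trees and zoom complexes

Trees are finite and rooted, and their leaves are open edges. A node may be nullary, and a nullary node is not a leaf. The *vertices* of a tree are its nodes and leaves, so that each vertex except the root has a parent node. A vertex counts as its own descendant. The root has depth $0$.

A *subdivision* of a tree is obtained by inserting unary nodes on its edges. A *constellation* $T\to U$ consists of a subdivision $T'$ of $T$, an identification of the nodes of $T$ with the leaves of $U$, and an identification of the inserted nodes with the nullary nodes of $U$. It must satisfy the *kernel rule*: for each node $x$ of $U$, the set $\ker(x)$ of nodes of $T'$ that descend from $x$ in $U$ is connected in $T'$.

**Theorem 2.1** ([Kock et al., 2010, §§1, 3 and 5]). *For $n\ge2$, polynomial $n$-opetopes are in bijection with isomorphism classes of sequences of constellations*
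$$T_1\to T_2\to\dots\to T_{n-1}$$
*in which all nodes of $T_1$ are unary. The last tree is the underlying tree of the opetope. For $n\ge3$, deleting it gives the target.*

We have omitted the fixed initial trees, and indexed $T_k$ by the dimension of its nodes. Let $m_k$ be the number of nodes of $T_k$, and put $m_0=1$. Then $T_k$ has $m_{k-1}$ leaves. A tree without leaves has a node, so no two consecutive $m_k$ vanish. Hence

$$n\le 2+2\,\#\{k\ge1: m_k>0\}.\tag{2.1}$$

As in [Curien et al., 2019], $\mathsf t$ is the target, $\mathsf Y_\psi$ is the corolla on $\psi$, $\mathsf I_\phi$ is the degenerate opetope on $\phi$, and $\mathbf m$ is the 2-opetope with $m$ sources. The number of faces of $\omega$ is $\#\omega$.

**Lemma 2.2.** *We have $\#\omega=2N+3$, where $N=m_1+\dots+m_{n-1}$.*

*Proof.* By [Curien et al., 2019, §3.6], the arrow has three faces, and
$$\#\mathbf m=2m+3,\qquad \#\mathsf Y_\psi=\#\mathsf I_\psi=2+\#\psi,\qquad \#(\nu\circ_{[l]}\mathsf Y_\psi)=\#\nu+\#\psi-\#\mathsf t\psi .$$
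We use induction on the dimension, and then on the number of nodes. The cases $\mathsf Y_\psi$ and $\mathsf I_\psi$ follow from $\mathsf t\mathsf Y_\psi=\psi$ and $\mathsf t\mathsf I_\psi=\mathsf Y_\psi$. In a grafting, let $\psi$ have $r$ nodes. The number of faces increases by $2r$. The last tree gains one node and $r-1$ leaves, and the second target is unchanged, so $N$ increases by $r$. ∎

### 2.2. Constants

Throughout, $L=\log N$ and $\ell_i=\log^{(i)}N$. Put

$$\rho=\int_0^1\frac{dy}{y+1/(1-y)}=\frac12\int_0^1\frac{dy}{1+y-y^2}=\frac{2\log\varphi}{\sqrt5},$$

where the middle equality uses the symmetry $y\mapsto1-y$.

The function $g(z)=\log\frac{e^z-1}{z}$ is increasing for $z>0$, and $z/2\le g(z)\le z$. For $a,b,c\ge0$, let
$$\Psi(a,b,c)=\inf_{z>0}\bigl(az+b\,g(z)-c\log z\bigr).$$
As an infimum of linear forms, $\Psi$ is homogeneous and superadditive. It is nondecreasing in $a$ and $b$. We have $\Psi(a,b,0)=0$ and, for $c>0$,

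$$c\log\frac{e(a+b/2)}{c}\le\Psi(a,b,c)\le c\log\frac{e(a+b)}{c}\le a+b.\tag{2.2}$$

In particular $\Psi$ is finite and concave, hence continuous, on the open octant.

For a summable sequence $\beta=(\beta_k)_{k\in\mathbb Z}$ of nonnegative reals, put $\sigma_k=\beta_{k-1}+\beta_k$. For $0\le\delta\le\frac12$, define
$$E(\beta)=-\sum_k\sigma_k\log\sigma_k,\qquad \Phi_\delta(\beta)=-E(\beta)+\sum_k\Psi(\beta_{k-2}+\delta\beta_k,\ \beta_{k-1},\ \beta_k).$$
By (2.2), this is well defined in $[-\infty,\infty)$. We set

$$\log\kappa=\sup\Bigl\{\Phi_0(\beta):\ \sum_k\beta_k=1\Bigr\}.\tag{2.3}$$

If $\sum_k\beta_k\le1$, then $E(\beta)\ge0$ and $\Phi_\delta(\beta)\le3-E(\beta)$. If $\sum_k\beta_k=1$ and $t>0$, then

$$\Phi_\delta(t\beta)=t\,\Phi_\delta(\beta)+2t\log t.\tag{2.4}$$

Call $\beta$ *regular* if its sum is $1$, its support has the form $(-\infty,J]$, and $\beta_{k-1}=\beta_k/2$ for all sufficiently negative $k$. For $\delta>0$, let $\gamma_\delta$ be the supremum of $\Phi_\delta$ over finitely supported sequences of sum $1$.

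**Lemma 2.3.** *The supremum (2.3) is unchanged if it is restricted to regular sequences, and it equals $\lim_{\delta\to0}\gamma_\delta$. Moreover $3\sqrt3\,e/64\le\kappa\le e/2$.*

The proof is in Appendix A. Finally, put $\Lambda=\log\frac{N}{2eL}$ and
$$\theta_3=\log(3+2\sqrt2),\qquad \theta_4=\log\frac{N}{e\rho L},\qquad \theta_n=2\Lambda-\ell_{n-3}\ \ (5\le n<\infty),\qquad \theta_\infty=2\Lambda+\log\kappa .$$
The enumeration in Theorem 1.1 says that $\log|\mathbb O_n(N)|=\theta_nN+o(N)$.

## 3. Scoped approach

### 3.1. The system for opetopes

**3.1.1. Syntax.** *Types* and *terms* are given by
$$T::=*\ \mid\ \langle T_1,\dots,T_r\rangle,\qquad\qquad u::=*\ \mid\ \lambda_j\,u\ \mid\ \langle u_1,\dots,u_r\rangle_j,$$
where $r,j\ge0$. A type is a planar tree, with $*$ for a leaf. We write $P_m$ for the type consisting of $m$ unary nodes and one leaf.

A *token* of a term is an occurrence of a *binder* $\lambda_j$ or of a *bracket* $\langle\cdots\rangle_j$, and $j$ is its *index*. A *constructor* is a token or an occurrence of $*$. A *context* is a natural number $h$. We use two judgments:

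1. $h\vdash u:T$, which says that $u$ draws circles on $T$, starting inside $h$ circles besides the outer one;
2. $\vdash_n\mathbf u:T$, which says that the list $\mathbf u$ is an $n$-opetope with underlying tree $T$.

The *sequents* of Theorem 1.1 are the judgments of the second kind. A term that has a type in context $0$ is *closed*.

**3.1.2. Inference rules.**

---

**Figure 3.1.** The $\mathrm{Opt}^\lambda$ system.

**Terms.** For $j\le h$:

$$\frac{}{h\vdash *:*}\ \texttt{leaf}\qquad
\frac{j+1\vdash u:T}{h\vdash\lambda_ju:T}\ \texttt{bind}\qquad
\frac{j\vdash u_1:T_1\quad\cdots\quad j\vdash u_r:T_r}{h\vdash\langle u_1,\dots,u_r\rangle_j:\langle T_1,\dots,T_r\rangle}\ \texttt{node}$$

**Opetopes.** With $Z$ as in Definition 3.1:

$$\frac{}{\vdash_2P_m:P_m}\ \texttt{int}\qquad
\frac{\vdash_n\mathbf u:T\qquad 0\vdash u:T}{\vdash_{n+1}\mathbf u;u:Z(u)}\ \texttt{zoom}\qquad
\frac{\vdash_n\mathbf u:\langle *,\dots,*\rangle}{\vdash_{n+1}\mathbf u;\circ:*}\ \texttt{degen}$$

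In `degen`, the type of the premise has one node, of any arity $r\geq0$.

---

**Definition 3.1** (Zoom). Let $u$ be closed. Put an extra binder $o$, of index $-1$, in front of $u$. The planar tree $Z(u)$ has the binders as nodes, the brackets as leaves, and root $o$. The parent $\mathrm b(v)$ of a token $v$ of index $j\ge0$ is the nearest binder of index $j-1$ that encloses $v$. Children are ordered by their positions in $u$.

We check that this binder exists. Let $\mathrm p(v)$ be the token immediately enclosing $v$, and let $h$ be the context in which $v$ is typed.

> **(S)** The nearest binders of indices $-1,0,\dots,h-1$ enclosing $v$ exist. They are, in order, the nodes of $Z(u)$ on the path from $o$ to $\mathrm p(v)$, inclusive.

This is clear if $\mathrm p(v)=o$. Otherwise let $\mathrm p(v)$ have index $j$. The list for $v$ consists of the first $j+1$ entries of the list for $\mathrm p(v)$, followed by $\mathrm p(v)$ if it is a binder. The last of those $j+1$ entries is $\mathrm b(\mathrm p(v))$, so (S) follows by induction. A token of index $j$ has depth $j+1$ in $Z(u)$.

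### 3.2. Equivalence with polynomial opetopes

**Lemma 3.2.** *Let $T$ be a type. Closed terms $u$ of type $T$ are in bijection with constellations $T\to U$ in which $U$ has a node, taken up to isomorphisms fixing $T$. The tree $U$ is $Z(u)$. These constellations have no nontrivial automorphism fixing $T$.*

*Proof.* We pass through an intermediate notion. An *anchoring* consists of a subdivision $\widehat T$ of $T$, a tree $U$ with at least one node, an identification of the nodes of $T$ with the leaves of $U$, and an identification of the inserted nodes with *all* the nodes of $U$. Writing $\mathrm p$ and $\mathrm b$ for parents in $\widehat T$ and in $U$, we require:

> **(A)** If $v$ is not the root of $U$, then $\mathrm p(v)$ exists and descends from $\mathrm b(v)$ in $U$.

*Terms and anchorings.* The binders of a closed term, with $o$, subdivide its type, and (S) gives (A).

Conversely, take an anchoring. The root of $\widehat T$ has no parent, so it is the root of $U$. Give each vertex its depth in $U$, minus one, as index. By (A), $\mathrm b(v)$ is a node on the path in $U$ from the root to $\mathrm p(v)$. Comparing depths gives the condition $j\le h$, so we obtain a closed term. A node on that path is determined by its depth. Hence (S), with induction along $\widehat T$, shows that Definition 3.1 recovers $\mathrm b$. The two constructions are inverse.

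*From anchorings to constellations.* Let $\operatorname{desc}(x)$ be the set of descendants of a node $x$ of $U$. By (A), the map $\mathrm p$ sends $\operatorname{desc}(x)\setminus\{x\}$ into $\operatorname{desc}(x)$. So this set is connected in $\widehat T$, and $x$ is its element nearest the root. Erase from $\widehat T$ the non-nullary nodes of $U$, and call the result $T'$. Erasing unary nodes preserves connectedness, so the kernel rule holds.

*From constellations to anchorings.* Let $\operatorname{low}(x)$ be the element of $\ker(x)$ nearest the root of $T'$. For a node $d$ of $T'$, the non-nullary nodes $x$ of $U$ with $\operatorname{low}(x)=d$ form an initial segment $\mathrm b(d),\dots,\mathrm b^i(d)$ of the ancestors of $d$, with $i\ge0$. Insert them on the output edge of $d$, in this order, going towards the root.

For $v=\mathrm b^l(d)$ with $0\le l<i$, we have $\mathrm p(v)=\mathrm b(v)$. Suppose that $v=\mathrm b^i(d)$ is not the root of $U$. Then $\ker(\mathrm b(v))$ is connected and contains $d$, but not as its element nearest the root. It therefore contains the parent of $d$ in $T'$, which is $\mathrm p(v)$. Thus (A) holds.

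Erasing clearly undoes inserting. For the converse, let $x$ be a non-nullary node of $U$ in an anchoring. It is unary in $\widehat T$, and $\operatorname{desc}(x)\ne\{x\}$, so its child in $\widehat T$ is a proper descendant of $x$ in $U$. Following such children, we reach a node $d$ of $T'$, and $d=\operatorname{low}(x)$. The nodes passed are ordered by descent in $U$. So inserting puts each erased node back in its place.

Finally, an automorphism fixing $T$ induces an automorphism of the subdivision $\widehat T$ fixing $T$, and this must be the identity. ∎

**Theorem 3.3.** *Derivable sequents $\vdash_n\mathbf u:T$ are in bijection with $n$-opetopes. The type $T$ is the underlying tree, and for $n\geq3$ deleting the last entry of $\mathbf u$ gives the target. An opetope of size $N$ has a unique derivation, with at most $3N+2$ rule instances.*

*Proof.* There is one constellation $T\to *$ if $T$ has exactly one node, and none otherwise. This is rule `degen`. By Lemma 3.2, rule `zoom` accounts for all other constellations.

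The tree $P_m$ has no nontrivial automorphism. By Lemma 3.2 and induction, neither has any sequence of constellations starting from it. So the isomorphism classes of one-step extensions of a sequence are the constellations out of its last tree, up to isomorphisms fixing that tree. The bijection follows from Theorem 2.1 by induction on $n$.

Each rule is determined by the form of its conclusion, so derivations are unique. Write $\mathbf u=P_{m_1};u_2;\dots;u_{n-1}$. If $u_k\ne\circ$, it has $m_{k-2}+m_{k-1}+m_k-1$ constructors. The derivation therefore has at most $1+\sum_{k=2}^{n-1}(m_{k-2}+m_{k-1}+m_k)\le3N+2$ rule instances. ∎

**Corollary 3.4.** *For $N\ge1$, the set $\mathbb O_3(N)$ is in bijection, through $T_2$, with the types having $N$ vertices. Apart from one degenerate member, $\mathbb O_4(N)$ is in bijection, through $u_3$, with the closed terms having $N-1$ constructors.*

*Proof.* A closed term whose type is some $P_m$ is a sequence of tokens. The first has index $0$, and the index can rise only after a binder, and only by one. These are exactly the preorder lists of the non-root vertices of planar trees, each vertex being given with its kind and its depth minus one. The remaining type $*$ comes from $P_1;\circ$. For the second claim, $u_3$ determines its type $T_2$. If $u_3=\circ$, then $T_2$ has one node and $N-1$ leaves. ∎

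### 3.3. Examples

**Example 3.5.** The 3-opetope $\mathsf Y_{\mathbf 2}\circ_{[[*]]}\mathsf Y_{\mathbf 2}$, made of two triangles, is
$$\vdash_3\ P_3\,;\ \langle\lambda_0\langle\langle *\rangle_1\rangle_1\rangle_0\ :\ \langle *,\langle *,*\rangle\rangle .$$

**Example 3.6** (Large named sequents). The 4-opetope made of $k$ copies of $\mathsf Y_{\mathbf k}$ grafted in a line has $(m_1,m_2,m_3)=(k,1,k)$, so its size is $2k+1$. Its context in $\mathrm{Opt}^!$ has $k$ variables of dimension 3, and the type of each lists all $k$ arrows. The opetope also has $k+1$ faces of dimension 2, with $k$ sources each. Both its named sequent and its list of incidences thus have at least $k^2$ entries.

**Example 3.7** (Large unnamed sequents). Put $\omega_0=\mathbf 0$ and $\omega_{i+1}=\mathsf Y_\psi\circ_{[[]]}\mathsf Y_\psi$, where $\psi=\mathsf Y_{\omega_i}$. Since $\mathsf t\omega_{i+1}=\psi$, the size of $\omega_i$ is $3i$. The preopetope of $\omega_{i+1}$ contains two copies of that of $\omega_i$. So the sequent of $\omega_i$ in $\mathrm{Opt}^?$, written out, has at least $2^i$ symbols.

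### 3.4. Deciding opetopes

**Proposition 3.8.** *Given a list $\mathbf u$, one can decide in linear time whether it has a type, and compute that type.*

*Proof.* Traverse $u_k$ and the previously computed type $T_{k-1}$ together, depth first, checking the constructors and the inequalities $j\le h$. Keep an array $A$, with $A[0]=o$. At a token of index $j$, append a child to $A[j]$. If the token is a binder, save $A[j+1]$, replace it by the new child, visit the body, and restore it. Then $A[j]$ is always the nearest enclosing binder of index $j-1$. So we build $Z(u_k)$ in constant time per constructor. Rules `int` and `degen` are checked directly. ∎

This proves part (1) of Theorem 1.1.

## 4. Counting opetopes

In this section we prove that $\log|\mathbb O_n(N)|\ge\theta_nN-o(N)$ for $3\le n\le\infty$.

### 4.1. Dimensions 3 and 4

The generating function of types by number of vertices satisfies $F=x+x/(1-F)$. Hence $F=\frac12(1+x-\sqrt{1-6x+x^2})$. Its coefficients from $x^2$ on are the large Schröder numbers, whose growth rate is $3+2\sqrt2$. By Corollary 3.4, this settles the classical case $n=3$.

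**Proposition 4.1.** $\log|\mathbb O_4(N)|\ge\theta_4N-o(N)$.

*Proof.* Let $a_{h,p}$ be the number of terms with $p$ constructors that have a type in context $h$. Put $F_h=\sum_{p\geq1}a_{h,p}x^p$. The rules give
$$F_h=x+x\sum_{j\le h}\Bigl(F_{j+1}+\frac1{1-F_j}\Bigr).$$
By induction on $p$, we have $a_{h,p}\sim c_ph^p$ as $h\to\infty$, where $c_p>0$ and the formal series $f=\sum_{p\geq1} c_px^p$ satisfies $f'=f+1/(1-f)$.

Fix $r>\rho$. Then $\sum c_pr^p>1$, possibly with infinite sum. Otherwise $f$ would converge to a value below $1$ at every $0\le x<r$, and we would have $x=\int_0^{f(x)}dy/(y+1/(1-y))\le\rho$ for all such $x$.

We can thus choose $p_0$, and numbers $0<c'_p<c_p$ for $1\le p\le p_0$, with $\sum c'_pr^p=1$. The numbers $r^M[x^M](1-\sum c'_px^p)^{-1}$ are positive. For $M\ge p_0$, each is a weighted average of the previous $p_0$. They are therefore bounded below by a positive constant.

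Take $h=\lfloor N/L\rfloor$ and $M=N-h-2$. Consider the closed terms $\lambda_0\cdots\lambda_{h-1}\langle v_1,\dots,v_i\rangle_h$ in which the arguments have $M$ constructors in total and at most $p_0$ each. For large $N$ we have $a_{h,p}\ge c'_ph^p$ for $p\le p_0$, so there are $\Omega((h/r)^M)$ such terms. Since
$$M\log\frac hr=N\log\frac N{erL}+o(N),$$
we conclude by Corollary 3.4, letting $r$ decrease to $\rho$. ∎

### 4.2. Combs

An *$(H,c)$-comb* is a type with a path of $H\ge1$ nodes starting at the root, and $c$ other nodes, all nullary. For integers $a,b,c\geq0$, put
$$q(a,b,c)=[z^c]\ e^{az}\Bigl(\frac{e^z-1}z\Bigr)^b .$$

**Lemma 4.2.** *Take integers $w_2,\dots,w_{n-1}\ge0$ and $H_3,\dots,H_{n-1}\ge1$. Put $w_1=0$, $H_2=1$ and $N=\sum_{k=2}^{n-1}(H_k+w_k)$. Then*
$$|\mathbb O_n(N)|\ge\prod_{k=3}^{n-1}H_k^{\,w_{k-1}+w_k}\,q(w_{k-2},w_{k-1},w_k).$$

*Proof.* Start from $P_0=*$ and the term $\lambda_0\cdots\lambda_0*$ with $w_2$ binders. Then $T_2$ is a $(1,w_2)$-comb.

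Let $T$ be a $(G,b)$-comb with $a$ leaves, and let $H\ge1$. Build closed terms of type $T$ as follows.

- On the root edge put $\lambda_0\cdots\lambda_{H-2}$. Give index $H-1$ to all nodes of the path.
- At each leaf put a term $\lambda_{j_1}\cdots\lambda_{j_p}*$.
- At each node outside the path put a term $\lambda_{j_1}\cdots\lambda_{j_p}\langle\rangle_{j_{p+1}}$.

In the last two cases we require $H>j_1\ge j_2\ge\cdots$, and the numbers $p$ must add up to $c$. None of these $c$ binders encloses a token of larger index, so they are nullary in the zoom. The zoom is thus an $(H,c)$-comb.

There are at least $H^p/p!$ weakly decreasing sequences of length $p$ on $H$ letters. So we have built at least $H^{b+c}q(a,b,c)$ terms. Apply this for $k=3,\dots,n-1$. The tree $T_{k-1}$ has at least $w_{k-2}$ leaves, and $q$ is nondecreasing in $a$. Theorem 3.3 gives the bound. ∎

**Lemma 4.3.** *For $b\ge1$,*
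$$q(a,b,c)\ge\frac{b^c}{c!\binom{b+c}b}\qquad\text{and}\qquad q(a,b,c)\ge\frac{e^{\Psi(a,b,c)}}{11c+2}.$$

*Proof.* The number $(b+c)!\,q(0,b,c)$ counts surjections from $b+c$ elements onto $b$ elements. There are at least $b!\,b^c$ of them, which gives the first bound.

For the second, we may assume $c\ge1$. Put $p_i=q(a,b,i)$ and $F(z)=\sum p_iz^i$. The sequence $(p_i)$ is log-concave, because convolution preserves log-concavity of positive sequences [Hoggar, 1974]. So for $z=p_{c-1}/p_c$, the largest term of $F(z)$ is $p_cz^c$, and it is at least $p_0=1$.

Coefficientwise, $F'\ge\frac{a+b}2F$ and $F\le e^{(a+b)z}$, as one checks on each factor. The first inequality gives $z\le2c/(a+b)$. The second then gives $p_iz^i\le(2c)^i/i!\le2^{-i}$ for $i>11c$. Hence $e^{\Psi(a,b,c)}\le F(z)z^{-c}\le(11c+2)p_c$. ∎

### 4.3. Higher dimensions

**Proposition 4.4.** *For fixed $n\ge5$, we have $\log|\mathbb O_n(N)|\ge\theta_nN-o(N)$.*

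*Proof.* Given $w_{n-2}$, put
$$w_{k-1}=\lfloor w_k/\ell_{k-2}\rfloor,\qquad H_k=\lceil w_k/(2L)\rceil\qquad(3\le k\le n-2),$$
and $w_{n-1}=0$, $H_{n-1}=H_{n-2}$. Choose $w_{n-2}$ as large as possible with total size at most $N$, and add the bounded deficit to $H_{n-1}$. Then $w_{n-2}\sim N$, all other $w_k$ are $o(N)$, and $\sum H_k\sim N/L$.

Lemma 4.2, the first bound of Lemma 4.3 and Stirling's formula give
$$\log|\mathbb O_n(N)|\ge\sum_{k=2}^{n-2}\alpha_kw_k-o(N),$$
where $\alpha_2=\log H_3$ and $\alpha_k=\log H_k+\log H_{k+1}+1-\ell_{k-1}$ for $k\ge3$.

Both $\log H_{n-2}$ and $\log H_{n-1}$ equal $\Lambda+1+o(1)$. So $\alpha_{n-2}=\theta_n+3+o(1)$.

For $2\le k\le n-3$, we have $\alpha_k=\theta_n-(1+o(1))\ell_{k-1}$. When $k=2$ this holds because $\alpha_2\sim L$ and $\theta_n\sim2L$. When $k\ge3$ it holds because $\log H_k$ and $\log H_{k+1}$ are $\Lambda+O(\ell_k)$, and $\ell_{n-3}\le\ell_k$. Since $w_k\ell_{k-1}\sim w_{k+1}$, we obtain
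$$\sum_k\alpha_kw_k-\theta_nN=3w_{n-2}-\sum_{k=2}^{n-3}w_{k+1}-\theta_n\sum_kH_k+o(N)=3N-N-2N+o(N).\qquad∎$$

**Proposition 4.5.** $\log|\mathbb O_\infty(N)|\ge\theta_\infty N-o(N)$.

*Proof.* Fix a regular $\beta$. Shift it so that its support is $(-\infty,J]$, with $J=\lceil3\log L\rceil$. This does not change $\Phi_0(\beta)$, and it makes $\sum_{k\le3}\beta_k=O(L^{-2})$. Put $X=N(1-L^{-1}-L^{-3/2})$. Apply Lemma 4.2 with $n=J+2$ and
$$w_k=\lfloor X\beta_k\rfloor\quad(k\ge2),\qquad H_k=\lceil X\sigma_k/(2L)\rceil\quad(k\ge3).$$
The total size is at most $X(1+1/L)+O(J)\le N$. The injection $\omega\mapsto\mathsf Y_\omega$ raises the size by one, so we get a lower bound for $|\mathbb O_\infty(N)|$.

Use the second bound of Lemma 4.3. Its denominators cost $O(JL)$ in the logarithm. For $4\le k\le J$, the triples $(\beta_{k-2},\beta_{k-1},\beta_k)$ lie on a fixed finite set of rays in the open octant, and $X\beta_{k-2}\to\infty$ uniformly. By homogeneity and continuity of $\Psi$, rounding changes the sum of these terms by $o(N)$. The term $k=3$ is $O(N/L^2)$ by (2.2), and the term $k=J+1$ vanishes. The omitted tail of $\Phi_0(\beta)$ tends to $0$. Thus
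$$\log|\mathbb O_\infty(N)|\ge2X\log\frac X{2L}+X\Phi_0(\beta)-o(N)=N\bigl(2\Lambda+\Phi_0(\beta)\bigr)-o(N).$$
We conclude by Lemma 2.3. ∎

## 5. Encoding opetopes

The *cost* of a bit string is its length multiplied by $\log2$. We assume that $N$ is large; the finitely many other opetopes can be tabulated.

### 5.1. Two coding lemmas

**Lemma 5.1.** *A list of $i$ integers whose absolute values add up to $O(S)$ has a self-delimiting code of cost $O(S/L+i\log L)$, written and read in time $O(S+i)$.*

*Proof.* The code of [Elias, 1975] writes $d$ with $O(\log(2+|d|))$ bits. Now use $\log y\le y/L+\log L$. ∎

The next lemma is blockwise arithmetic coding with empirical frequencies; see [Cover and Thomas, 2006]. A *model* is a family of numbers $\pi(x\mid y)\ge0$ with $\sum_x\pi(x\mid y)\le1$ for each $y$.

**Lemma 5.2.** *Let $x_1,\dots,x_M$ be symbols with states $y_1,\dots,y_M$, where $M=O(N)$ and all belong to a set of size $A=L^{O(1)}$. Suppose that the state $y_i$ can be maintained, in constant time per symbol, from the symbols before $x_i$ and data known to the decoder. Then the sequence has a self-delimiting code, written and read in time $O(M)+L^{O(1)}$, whose cost is at most*
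$$-\log\prod_i\pi(x_i\mid y_i)+O(M/\sqrt L)+L^{O(1)}$$
*for all models $\pi$ simultaneously.*

*Proof.* First write the number of occurrences of each pair $(x,y)$. By Gibbs' inequality, the empirical conditional frequencies $\hat\pi$ maximize the product among all models.

Put $Q=A\lceil\log_2N\rceil$. For each state $y$, assign to the symbols $x$ consecutive subintervals of $[0,1)$, of lengths $(\lfloor\hat\pi(x\mid y)(Q-A)\rfloor+1)/Q$. These lengths add up to at most $1$, and each is at least $\hat\pi(x\mid y)(1-A/Q)$.

Cut the sequence into blocks of $\lceil\sqrt{\log_2N}\rceil$ symbols. Nesting the intervals of a block gives an interval $I$. Write the name of a dyadic subinterval of $I$, using $\lceil\log_2(1/|I|)\rceil+1$ bits. The loss is $O(1)$ per block and $O(1/L)$ per symbol.

All numbers used within a block have $O(\sqrt L\log L)$ bits. The decoder recovers each symbol by rescaling and one lookup in a table of size $AQ$. At the end of the block it knows $I$, and hence how many bits were used. ∎

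### 5.2. The binary notation

From now on, $H_k$ is the *height* of $T_k$, that is, the largest number of nodes on a path from the root. The leftmost such path is the *spine*. Put
$$w_k=m_k-H_k,\qquad s_k=w_{k-1}+w_k,\qquad S_k=m_{k-2}+m_{k-1}+m_k .$$
Note that $w_1=0$. We set $w_k=H_k=0$ outside $1\le k<n$. All indices in $u_k$ are smaller than $H_k$.

The notation starts with a *header* giving $n$ and all pairs $(m_k,H_k)$. By Lemma 5.1 and (2.1), it costs $o(N)+O(\log L)\sum_kH_k$ in general, and it costs $O(L)$ for fixed $n$. It determines the opetope when $n=2$. If $m_k=0$ with $k\ge2$, then $u_k=\circ$, and nothing more is written for that entry.

**Coarse terms.** For a term $u_k$, put $R=\lceil\log_2N\rceil^2$ and $K=\max(H_k,R)$. Let $D$ be the largest power of two not exceeding $K/R$, and let $B=\lceil K/D\rceil$. Then
$$R\le B\le2R,\qquad BD\le K(1+1/R).$$
The *coarse term* is obtained by replacing each index $j$ with $\lfloor j/D\rfloor$. Its indices are smaller than $B$. It is again closed, because $\lfloor(j+1)/D\rfloor\le\lfloor j/D\rfloor+1$. The *remainder* of a token is $j\bmod D$, written with $\log_2D$ bits.

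**Dimension 3.** Write $T_2$ as a word in the three letters $*$, $\langle$, $\rangle$. Apply Lemma 5.2 with a single state.

**Dimension 4.** If $m_3=0$, the header suffices. Otherwise we write $u_3$. Mark its binders that lie on the spine of $T_3$. From left to right, their indices are $0,\dots,H_3-2$. Write the gaps between marked tokens by Lemma 5.1, and write the remainders of the other tokens.

Then apply Lemma 5.2 to the coarse term. Spell it with the symbols $*$, $\lambda_j$, $\langle_j$, $\rangle$, and a comma before every argument of a bracket. When a term is expected, the state is its context. When a comma or $\rangle$ is expected, the state records this fact and the index of the innermost open bracket.

**Dimension at least 5.** Write $T_2$ with two bits per letter, at cost $O(m_1+m_2)$. This determines $P_{m_1};u_2$ by Corollary 3.4. Then treat the *levels* $k=3,\dots,n-1$ in turn. At level $k$, the decoder knows $T_{k-1}$.

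Mark the brackets of $u_k$ on the spine of $T_{k-1}$, and the binders of $u_k$ on the spine of $T_k$. Exactly $s_k$ tokens are unmarked. Write the gaps between marked tokens. The indices of the marked binders are known. Write those of the marked brackets by successive differences.

Along a path of a closed term, the index starts at $0$ and rises by at most one per binder. So the absolute values of these differences add up to at most $2m_k$. By Lemma 5.1, the marks and their indices cost
$$O(S_k/L)+O(\log L)(H_{k-1}+H_k).$$

There are then two cases.

1. The level is *small* if $S_k<\sqrt N$. Write the kind of each constructor with two bits, and each unmarked index with $\lceil\log_2H_k\rceil$ bits.
2. Otherwise the level is *large*. Write the remainders of the unmarked tokens. Apply Lemma 5.2 to the constructors of the coarse term, from left to right. The state consists of the current context and one bit saying whether the current type is $*$.

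There are $O(\sqrt N)$ large levels, since $\sum_kS_k\le3N+1$. By Proposition 3.8 and the two lemmas, the notation is computed and inverted in time $O(N)$. Models are used only in the analysis below; the algorithms do not depend on them.

### 5.3. The cost of a level

Put $\mu=2L-\sqrt L$, so that $\log(N/(e\mu))=\Lambda+o(1)$. For $s\ge0$ and $K>0$,

$$s\log K\le\mu K+s\log\frac s{e\mu}.\tag{5.1}$$

The same inequality holds with any positive number in place of $\mu$.

**Proposition 5.3.** *Let $n\ge5$ and $3\le k<n$. The cost of level $k$ is at most*
$$\mu H_k+s_k\log\frac{s_k}{e\mu}+O(\log L)(H_{k-1}+H_k)+\Delta_k .$$
*For a small level, $\Delta_k=O(S_k)$. For a large level and any $z\in[1/L,L]$, we may take*
$$\Delta_k=w_{k-2}z+w_{k-1}g(z)-w_k\log z+z(H_{k-2}+H_{k-1})+o(S_k).$$
*The estimates are uniform in the opetope, in $k$ and in $z$.*

*Proof.* If $m_k=0$, then $m_{k-1}=1$ and $s_k=0$, and the cost is zero. For a small level, apply (5.1) to $s_k\log H_k$.

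For a large level, put $\xi=e^{z/B}$ and $t=(\xi-1)/\xi^2$. Thus $(z/B)e^{-2z/B}\le t<1$. Define
$$V(h)=\begin{cases}\xi^{h+1}&\text{if the current type is }*,\\(\xi^{h+1}-1)/t&\text{otherwise.}\end{cases}$$
In context $h$, give weight $tV(j+1)/V(h)$ to each $\lambda_j$ with $j\le h$. Give weight $1/V(h)$ to $*$ in the first case, and to each bracket of index $j\le h$ in the second. This is a model, since
$$t\sum_{j=0}^h\xi^{j+2}=\xi^{h+1}-1 .$$

The weights telescope along each edge of $T_{k-1}$. An edge that starts in context $h$ and carries $p$ binders contributes $t^p/V(h)$, and here $h\le B-1$. There are $m_{k-2}$ edges of the first kind, $m_{k-1}$ of the second, and fewer than $m_k$ binders. So minus the logarithm of the product is at most
$$m_{k-2}z+m_{k-1}\log(e^z-1)-(m_{k-1}+m_k)\log t .$$
Since $z/B=O(1/L)$, this is at most
$$m_{k-2}z+m_{k-1}g(z)-m_k\log z+(m_{k-1}+m_k)\log B+o(S_k).$$

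Substitute $m_i=w_i+H_i$, and use $g(z)\le z$ and $|\log z|+\log B=O(\log L)$. The remainders add $s_k\log D$, and $s_k\log(BD)\le s_k\log K+o(S_k)$. Finally apply (5.1), with $K\le H_k+R$. The term $\mu R$ and the overhead of Lemma 5.2 are $o(S_k)$, because $S_k\ge\sqrt N$. ∎

### 5.4. Optimality

**Theorem 5.4.** *For each $3\le n\le\infty$, every member of $\mathbb O_n(N)$ has cost at most $\theta_nN+o(N)$.*

*Proof for $n=3$.* Put $x=3-2\sqrt2$, so that $x+2\sqrt x=1$. Give weight $x$ to $*$, and weight $\sqrt x$ to each of $\langle$ and $\rangle$. The product of the weights is $x^N$. ∎

*Proof for $n=4$.* Let $f:[0,\rho)\to[0,1)$ be the solution of $f'=f+1/(1-f)$ with $f(0)=0$. Its derivative is increasing and at least $1$. Fix $0<r<r'<\rho$, and put
$$t=r/B,\qquad\tau=r'/B,\qquad y_h=f((h+2)\tau)\quad(0\le h\le B+1).$$
For large $N$, all these arguments lie in a fixed compact subset of $[0,\rho)$. By uniform continuity of $f'$ there,
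$$t\Bigl(y_{j+1}+\frac1{1-y_j}\Bigr)\le tf'((j+3)\tau)\le\tau f'((j+1)\tau)\qquad(0\le j\le B).$$
Consequently, for $h\le B$,
$$t+t\sum_{j\le h}\Bigl(y_{j+1}+\frac1{1-y_j}\Bigr)\le\tau\sum_{i=0}^{h+1}f'(i\tau)\le y_h .$$

So the following weights form a model. In context $h$, and for $j\le h$, give to $*$, $\lambda_j$ and $\langle_j$ the respective weights
$$\frac t{y_h},\qquad\frac{t\,y_{j+1}}{y_h},\qquad\frac t{(1-y_j)\,y_h}.$$
Inside a bracket of index $j$, give weight $y_j$ to the comma and $1-y_j$ to $\rangle$. By induction, a term with $p$ constructors in context $h$ has weight $t^p/y_h$. The coarse term therefore costs at most $N\log(B/r)+o(N)$.

Put $H=H_3$. There are at most $N-H$ remainders, so the total cost is at most
$$N\log(1/r)+(N-H)\log K+O(H\log L)+o(N).$$
If $H\le N/L^2$, this is at most $N\log(N/(rL^2))+o(N)$, which is below the required bound. Otherwise $K=H$ and $\log H\ge L-2\log L$. By (5.1), with $L-\sqrt L$ in place of $\mu$, the cost is then at most
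$$N\log\frac Hr-(L-\sqrt L)H+o(N)\le N\log\frac N{erL}+o(N).$$
Let $r$ increase to $\rho$. ∎

*Proof for $5\le n<\infty$.* Fix $0<\varepsilon<1$. Apply Proposition 5.3 at level $k$ with $z=z_k$, where
$$z_k=(1-\varepsilon)\ell_{k-2}\quad(3\le k\le n-2),\qquad z_{n-1}=1/L,$$
and put $z_k=0$ for $k\ge n$. At a small level every term is $O(L\sqrt N)$, so we may use the formula for large levels there too, with error $o(N)$.

Use $s_k\le N$ and $g(z)\le z$, and add the costs of the header and of $T_2$. The total is at most $o(N)$ plus a linear form in the $H_k$ and $w_k$, whose coefficients are bounded as follows.

| Variable | Upper bound for its coefficient |
|---|---|
| $H_1,\ H_2$ | $z_3+z_4+O(\log L)\le L+O(\log L)$ |
| $H_k$, $k\ge3$ | $\mu+O(\log L)$ |
| $w_2$ | $\Lambda+z_3+z_4+O(1)\le(2-\varepsilon)L+O(\log L)$ |
| $w_k$, $3\le k\le n-3$ | $2\Lambda-\log z_k+z_{k+1}+z_{k+2}+o(1)\le2\Lambda-\varepsilon\ell_{k-1}+O(\ell_k)$ |
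| $w_{n-2}$ | $2\Lambda-\log z_{n-2}+o(1)=\theta_n-\log(1-\varepsilon)+o(1)$ |
| $w_{n-1}$ | $\Lambda+\log L+o(1)$ |

For large $N$, all rows except that of $w_{n-2}$ are below $\theta_n=2\Lambda-\ell_{n-3}$. The variables are nonnegative and add up to $N$. So the cost is at most $(\theta_n-\log(1-\varepsilon))N+o(N)$. Let $\varepsilon\to0$. ∎

*Proof for $n=\infty$.* Opetopes of dimension at most 4 cost at most $(1+o(1))NL$, which is small enough. Consider an opetope of any dimension $d\ge5$, and fix $0<\delta\le\frac12$. Constants below may depend on $\delta$, but not on $d$. Put
$$\beta_k=w_k/N,\qquad W=\sum_kw_k,\qquad C_k=s_k\log\frac{s_k}{e\mu}+\Psi(w_{k-2}+\delta w_k,\,w_{k-1},\,w_k).$$
Then $\sum_kH_k=N-W$, and
$$\sum_{k=2}^dC_k=2W\log\frac N{e\mu}+N\Phi_\delta(\beta).$$
We compare each part of the notation with the corresponding $C_k$.

1. *Large levels.* If $w_k>0$, the infimum defining the $\Psi$ term is attained at some $z^*\le1/\delta$. Take $z=\max(z^*,1/L)$ in Proposition 5.3, or $z=1/L$ if $w_k=0$. Restricting to $z\geq1/L$ loses $O(S_k/L)$. The level costs at most
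$$C_k+\mu H_k+O(\log L)(H_{k-2}+H_{k-1}+H_k)+o(S_k).$$
2. *Small levels.* By (2.2), the $\Psi$ term is at least $w_k\log(e\delta)$. So the same bound holds with an additional error $O(s_{k-1}+s_k)$. Here $\sigma_{k-1}$ and $\sigma_k$ are below $N^{-1/2}$, and any such $\sigma$ satisfies $\sigma\le-(2/L)\sigma\log\sigma$. These errors therefore add up to $O(NE(\beta)/L)$.
3. *The two ends.* The tree $T_2$ costs $O(H_1+H_2+w_2)$. For any constant $c$, the function $cw-w\log(w/\mu)$ is bounded above by $O(\mu)$. So this cost is at most $C_2+O(H_1+H_2)+O(L)$. Nothing is written at level $d$, and $C_d\ge-\mu$.

Adding the header, the total cost is at most
$$(\mu+O(\log L))(N-W)+2W\Lambda+N\Bigl(\Phi_\delta(\beta)+\frac cL E(\beta)\Bigr)+o(N)$$
for some constant $c\ge0$. We have $E(\beta)\le3-\Phi_\delta(\beta)$, and (2.4) gives $\Phi_\delta(\beta)\le(W/N)\gamma_\delta$. Thus
$$\Phi_\delta(\beta)+\frac cLE(\beta)\le\Bigl(1-\frac cL\Bigr)\Phi_\delta(\beta)+\frac{3c}L\le\frac WN\gamma_\delta+o(1).$$
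For large $N$ we also have $\mu+O(\log L)\le2\Lambda+\gamma_\delta$. The cost is therefore at most $(2\Lambda+\gamma_\delta)N+o(N)$. Let $\delta\to0$ and use Lemma 2.3. ∎

*Proof of Theorem 1.1.* Part (1) was proved in Section 3. The notation is injective, so Theorem 5.4 gives $\log|\mathbb O_n(N)|\le\theta_nN+o(N)$ for $3\le n\le\infty$. Section 4 gives the reverse inequality. This proves the enumeration, and Theorem 5.4 then becomes part (2). For $n=2$, the notation has $O(\log N)$ bits. ∎

## 6. Conclusion

Opetopes have a syntax with unique derivations that can be checked in linear time, and that can be written in linear time with the least possible number of bits, up to $o(1)$ per face. Two refinements remain open. We have a variational formula for $\kappa$, but no closed form. We also do not know whether the excess of $o(N)$ bits can be reduced to $O(1)$ in polynomial time. We have not treated the corresponding questions for opetopic sets.

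## Appendix A. The constant $\kappa$

*Proof of Lemma 2.3.* Let $\gamma$ be the supremum of $\Phi_0$ over regular sequences. Clearly $\gamma\le\log\kappa$.

*Bounds.* Take $\beta_k=2^{k-1}$ for $k\le0$, and $\beta_k=0$ otherwise. Then $-E(\beta)=\log(3\sqrt3/32)$. By (2.2), the $\Psi$ terms add up to at least $\log(e/2)$. So $\gamma\ge\log(3\sqrt3\,e/64)$.

For any $\beta$ of sum $1$, we have $-E(\beta)=\sum_k\beta_k\log(\sigma_k\sigma_{k+1})$. By (2.2) and Jensen's inequality,
$$\Phi_0(\beta)\le1+\sum_{\beta_k>0}\beta_k\log\frac{\sigma_{k-1}\sigma_k\sigma_{k+1}}{\beta_k}\le1+\log\sum_k\sigma_{k-1}\sigma_k\sigma_{k+1}\le\log\frac e2 .$$
The last step uses $\sigma_{k-1}+\sigma_{k+1}\le1$ and $\sum_k\sigma_k=2$.

*Truncation.* Let $\beta$ have sum $1$, let $\delta>0$, and restrict $\beta$ to $[-i,i]$. The terms of $\Phi_\delta$ with $-i+2\le k\le i$ are unchanged. At most three other terms are nonzero, and they tend to $0$ as $i\to\infty$, by (2.2) and because $\delta>0$. Normalizing with (2.4), we get $\Phi_0(\beta)\le\Phi_\delta(\beta)\le\gamma_\delta$. Hence $\log\kappa\le\gamma_\delta$.

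*Regularization.* Choose a finitely supported $\beta$ of sum $1$ with $\Phi_\delta(\beta)\ge\gamma_\delta-\delta$. Then $E(\beta)\le4-\gamma$, a bound independent of $\delta$. Put
$$\eta_k=\sum_{i\ge0}d_i\,\beta_{k+i},\qquad d_i=8\delta\,2^{-i}.$$
The sum of $\eta$ is $16\delta$, and $(\beta+\eta)/(1+16\delta)$ is regular. We have $\eta_{k-2}\ge\eta_k/4\ge\delta\beta_k+\eta_k/8$. By monotonicity and superadditivity,
$$\Psi(\beta_{k-2}+\eta_{k-2},\,\beta_{k-1}+\eta_{k-1},\,\beta_k+\eta_k)\ge\Psi(\beta_{k-2}+\delta\beta_k,\,\beta_{k-1},\,\beta_k)+\eta_k\log\frac e8 .$$
The function $x\log x$ is also superadditive, so
$$E(\beta+\eta)\le(1+16\delta)E(\beta)-2\sum_id_i\log d_i=E(\beta)+O(\delta\log(1/\delta)).$$
Therefore $\Phi_0(\beta+\eta)\ge\gamma_\delta-O(\delta\log(1/\delta))$. Normalizing with (2.4) gives $\gamma\ge\gamma_\delta-O(\delta\log(1/\delta))$. Together with $\gamma\le\log\kappa\le\gamma_\delta$, this proves the lemma. ∎
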